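# Linear feedback never achieves the sum capacity of the symmetric Gaussian broadcast channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known sum rate for the symmetric Gaussian broadcast channel with feedback is achieved by a linear-feedback code. This rate is optimal among linear-feedback codes, and it equals the feedback sum capacity of the dual multiple-access channel. We prove that it is strictly below the broadcast sum capacity for every number of receivers $K\ge2$ and every power $P>0$. We also show that feedback lowers the minimum energy per bit below $-1.59$ dB, which no linear-feedback code can do. The method extends the Youla coding of Li and Elia.

## 1. The problem and the results

A transmitter sends independent uniform messages to $K$ receivers over the real channel
$$Y_{j,t}=X_t+Z_{j,t},\qquad j=1,\dots,K,$$
where all $Z_{j,t}$ are independent $N(0,1)$. The input may depend on the messages and on all past outputs, and its average power is at most $P$. Receiver $j$ sees only its own outputs. Let $C_\Sigma(K,P)$ be the sum capacity. Logarithms are natural.

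### Best previous results

Without feedback the sum capacity is $\frac12\log(1+P)$. Ozarow and Leung [2] showed in 1984 that feedback increases it. After work of Kramer [3], Elia [4] (for $K=2$) and Ardestanizadeh, Minero and Franceschetti [5] (for all $K$) achieved
$$C_{\rm lin}(K,P)=\tfrac12\log(1+P\chi),$$
where $\chi$ is the unique solution in $[1,K]$ of
$$(1+P\chi)^{K-1}=\bigl(1+P\chi(K-\chi)/K\bigr)^K. \tag{1}$$

Three later results suggest that this rate might be the sum capacity.

* Belhadj Amor, Steinberg and Wigger [6] proved that $C_{\rm lin}$ is optimal among *linear-feedback codes*. In these codes the input is a function of the messages plus a linear function of past outputs.
* For the dual multiple-access channel with feedback and power $P/K$ per user, $C_{\rm lin}$ is the sum capacity over *all* codes. This is due to Ozarow [7] for $K=2$, and to Sula, Gastpar and Kramer [8] (2020) for all $K$.
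* For $K=2$, $C_\Sigma-C_{\rm lin}\to0$ as $P\to\infty$ (Gastpar, Lapidoth, Steinberg and Wigger [9]).

General nonlinear inner bounds exist [10, 11, 12], but I know of no evaluation of them that exceeds $C_{\rm lin}$. Linear schemes are known to be insufficient for a *common* message [13], which is a different problem. To my knowledge, whether $C_\Sigma=C_{\rm lin}$ has remained open for every $K\ge2$ and $P>0$. The literature is cited from memory.

### New results

**Theorem 1.** For every $K\ge2$ and every $P>0$,
$$C_\Sigma(K,P)>C_{\rm lin}(K,P).$$

Consequently, **multiple-access/broadcast duality fails with feedback**, for every $K\geq 2$ and $P>0$. Indeed, time sharing over permutations of the users shows that an equal power split is optimal for the multiple-access sum rate. By [7, 8], that channel therefore has sum capacity $C_{\rm lin}(K,P)$ under total power $P$.

**Theorem 2.** For $K\ge2$ and $0<P\le1/7$,
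$$C_\Sigma(K,P)\ge1.036\cdot\tfrac12\log(1+P).$$
For $K\ge60$ and $0<P\le1/4$, the same holds with $1.07$ in place of $1.036$.

At sum rate $R$, the energy per delivered bit is $E_b/N_0=P\log 2/(2R)$. Letting $P\to0$ in Theorem 2 shows that its infimum is below $-1.74$ dB for $K\ge2$, and below $-1.88$ dB for $K\ge60$. Linear-feedback codes cannot go below $\log2$, that is $-1.59$ dB, because $C_{\rm lin}\le P/2$ (Section 2).

### The idea taken from Li and Elia

Li and Elia [1] write a feedback code in Youla form. The input is a stable filter of the past *noise*, plus a feedforward signal, and the unstable zeros of the closed loop carry the message. They then treat the nonconvex filter problem by Lagrangian duality.

With one receiver they discard the feedforward signal. We use it to send a vector quantization of the linear code's own input. Since the Youla form is driven by the noise, this addition does not disturb the linear code. We choose the added signal so that it *lowers* the total power and every receiver can decode and subtract it. These requirements reduce to two quadratic inequalities in causal filters, and duality shows that both can always be met.

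Using one codeword for both quantization and transmission is the idea of hybrid coding [14]. Grover and Sahai [15] used vector quantization to beat linear control.

## 2. The best linear code in Youla form

We pair real channel uses and rescale. This gives a complex channel with $CN(0,1)$ noises and power $P$. Rates per complex use are halved to obtain rates per real use. The symbol $\int$ denotes the average over the unit circle.

For $b\in(0,1)$ put
$$\beta=b^K,\qquad m=\sum_{i=0}^{K-1}b^{2i}=\frac{1-\beta^2}{1-b^2},\qquad A=\frac{1-\beta^2}{K\beta^2}.$$
By continuity we can choose $b$ so that $mA=P$. Set $D=P-A>0$.

For $\chi=K/m\in(1,K)$ we have $1+P\chi=\beta^{-2}$ and $1+P\chi(K-\chi)/K=b^2\beta^{-2}$. So $\chi$ solves (1), and
$$C_{\rm lin}(K,P)=K\log(1/b). \tag{2}$$
Writing $R=C_{\rm lin}$, we obtain $P=4\sinh^2R\,/\,[K(1-e^{-2R/K})]\ge2R$, as claimed above.

Let $b_j=be^{2\pi ij/K}$, and let $z$ denote delay. Define the stable, strictly causal filters
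$$Q_j(z)=\sum_{r\ge1}Q_{j,r}z^r=-\frac{A\beta}{1-\beta z^K}\sum_{r=1}^K b_j^{K-r}z^r .$$
Put $p(\zeta)=(1-\beta^2)/|1-\beta\zeta|^2$. Orthogonality of the $K$-th roots of unity gives
$$Q_j(b_l)=-\mathbf 1_{\{j=l\}},\qquad \sum_j|Q_j(z)|^2=P\,p(z^K)\quad(|z|=1). \tag{3}$$
Also $Q_{j,Kr}=-A\beta^r$ for $r\ge1$.

Let $Z_{1,0},\dots,Z_{K,0}$ be independent $CN(0,1)$ *message symbols*. For $t\ge1$, $Z_{j,t}$ is the channel noise, and for $t<0$ it is zero. Define
$$X^\circ_t=\sum_j\sum_{r\ge1}Q_{j,r}Z_{j,t-r},\qquad Y^\circ_{j,t}=X^\circ_t+Z_{j,t}. \tag{4}$$
Feedback reveals the past noises. The transmitter can therefore compute $X_t^\circ$ whatever it has actually sent. By (3), $\mathbb E|X_t^\circ|^2\le P$.

All further filters act with lag $K$. For a Laurent polynomial $g(\zeta)=\sum_r g_r\zeta^r$, write $(gV)_t=\sum_r g_rV_{t-Kr}$. On the unit circle define
$$T=Pp,\qquad q=-\frac{A\beta\zeta}{1-\beta\zeta},\qquad G=T+q,\qquad S=1+T+2\,\mathrm{Re}\,q=1+A+Dp .$$

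**Lemma 1.** For each $j$ the following hold.

(a) For every $L\geq 1$,
$$\mathbb E\Bigl|Z_{j,0}+\sum_{t=1}^Lb_j^tY^\circ_{j,t}\Bigr|^2\le\frac{(1+P)\,b^{2L}}{(1-b)^2}.$$

(b) For Laurent polynomials $g,h$, as $t\to\infty$,
$$\mathbb E\bigl|(gX^\circ)_t-(hY_j^\circ)_t\bigr|^2\to\int\Bigl(|g|^2T-2\,\mathrm{Re}(g\bar hG)+|h|^2S\Bigr).$$

*Proof.* (a) The generating function of $(Y^\circ_{j,t})_{t\ge0}$ is $Z_j(z)+\sum_lQ_l(z)Z_l(z)$. By (3) it vanishes at $z=b_j$. Since $Y^\circ_{j,0}=Z_{j,0}$, the variable in (a) equals $-\sum_{t>L}b_j^tY^\circ_{j,t}$. Now use $\mathbb E|Y^\circ_{j,t}|^2\le1+P$ and the triangle inequality.

(b) By (3), $\mathbb E[X^\circ_{t+Kr}\overline{X^\circ_t}]\to P\beta^{|r|}$. Also $\mathbb E[X^\circ_{t+Kr}\overline{Z_{j,t}}]=-A\beta^r\mathbf 1_{\{r\ge1\}}$. These are the Fourier coefficients of $T$ and $q$. Expanding the square gives the claim. ∎

We will need two identities. Both follow by substitution, using $|q|^2=Ap/K$ for the first:
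$$TS-|G|^2=T-|q|^2=Wp,\qquad\text{where } W=P-A/K, \tag{5}$$
$$G(\zeta)=\frac{\zeta\,G_0(\zeta)}{\zeta-\beta},\qquad\text{where } G_0(\zeta)=A+D\,\frac{1-\beta^2}{1-\beta\zeta}. \tag{6}$$

## 3. Two random coding lemmas

Here $n\to\infty$, and $o_P$ refers to convergence in probability. If $C\sim CN(0,sI_n)$ and $u\in\mathbb C^n$ is fixed, then
$$\Pr\{\|C\|^2\ge nr,\ \|C-u\|^2\le nv\}\le\frac{e^{-nr/s}}{(\pi s)^n}\cdot\frac{(\pi nv)^n}{n!}\le\Bigl(\frac vs\,e^{1-r/s}\Bigr)^n. \tag{7}$$
The middle expression is a bound on the density times the volume of the ball.

**Lemma 2 (messages).** Draw $\lceil e^{nR}\rceil$ independent $CN(0,sI_n)$ codewords, and let $C$ be the one indexed by the message. Suppose a receiver forms an estimate $\hat C$ that is independent of the other codewords and satisfies $\|C-\hat C\|^2/n\le v+o_P(1)$. If $R<\log(s/v)$, it can decode with error probability tending to zero.

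*Proof.* Look for the unique codeword with squared norm at least $n(s-\eta)$ and squared distance at most $n(v+\eta)$ from $\hat C$. The true word passes with probability tending to one. For small $\eta>0$, (7) and the union bound exclude all other words. ∎

**Lemma 3 (quantization).** Fix $L$. Let $\Theta_1,\dots,\Theta_L\in\mathbb C^n$ be almost surely nonzero and measurable with respect to a $\sigma$-field $\mathcal F$. Suppose $\|\Theta_t\|^2/n\to r_t>0$ in probability. For each $t$, independently draw a codebook of $\lceil e^{nr_t}\rceil$ independent $CN(0,I_n)$ words. Let $U_t$ be the word $C$ of this codebook that maximizes $\mathrm{Re}\langle C,\Theta_t\rangle$.

(a) On an extended probability space there are $N_t\sim CN(0,I_n)$, independent of each other and of $\mathcal F$, such that
$$\|U_t-N_t-\Theta_t\|=o_P(\sqrt n).$$

(b) Give each word an independent uniform label from a set of size at least $e^{n\ell}$, where $\ell\ge0$. Let $\hat U$ be determined by $\mathcal F$ and $U_1,\dots,U_L$, and suppose $\|U_t-\hat U\|^2/n\le v+o_P(1)$ with $v<e^\ell$. Then $U_t$ can be identified from its label and $\hat U$, with probability tending to one. In particular, **no label is needed if $v<1$.**

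*Proof.* (a) Condition on $\mathcal F$ and put $u=\Theta_t/\|\Theta_t\|$. Each word decomposes as $\xi u+C^\perp$, where $\xi=\mathrm{Re}\langle C,u\rangle\sim N(0,\frac12)$ is independent of $C^\perp$.

The selection depends only on the $\xi$'s. Hence $U_t=\xi_{\max}u+C^\perp$, and the law of $C^\perp$ is unchanged. Put $N_t=\xi'u+C^\perp$ with a fresh $\xi'\sim N(0,\frac12)$. Given $\mathcal F$, the $N_t$ are independent $CN(0,I_n)$.

The standard asymptotics of Gaussian maxima give $\xi_{\max}/\sqrt n\to\sqrt{r_t}$ in probability. Therefore $U_t-N_t-\Theta_t=(\xi_{\max}-\xi'-\|\Theta_t\|)u$ has norm $o_P(\sqrt n)$.

(b) Look for the unique word with the correct label, squared norm at least $n(1+r_t-\eta)$, and squared distance at most $n(v+\eta)$ from $\hat U$. By (a), $U_t$ passes with probability tending to one.

Condition on $\mathcal F$ and on all selected indices and words. This fixes $\hat U$. Each other word of codebook $t$ is now a Gaussian vector conditioned on $\xi<\xi_{\max}$. With probability tending to one, $\xi_{\max}\ge0$, and then this conditioning multiplies probabilities by at most 2. By (7), the expected number of false words that pass is at most
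$$2e^{nr_t}e^{-n\ell}\bigl((v+\eta)e^{\eta-r_t}\bigr)^n=2\bigl((v+\eta)e^{\eta-\ell}\bigr)^n.$$
This tends to zero for small $\eta$. ∎

In both constructions below, the empirical power converges in probability to a value below the budget. We let the encoder fall silent if it is about to exceed its total energy budget. This adds $o(1)$ to the error probability and enforces the power constraint surely. Averaging over the codebooks then yields deterministic codes.

## 4. A criterion for beating the linear code

Let $H^2$ be the Hardy space of causal square-summable filters. For $f,\phi\in H^2$ define
$$\Pi(f,\phi)=\int\Bigl(|f|^2+2\,\mathrm{Re}(f\phi)\,T\Bigr),\qquad 
J(f,\phi)=\int\Bigl(|\phi|^2T-\frac{|\bar f+\phi G|^2}{S}\Bigr).$$
The form $\Pi$ will measure the change in power, and $J$ will measure decodability.

**Proposition 4.** If $\Pi(f,\phi)<0$ and $J(f,\phi)<0$ for some $f,\phi\in H^2$, then $C_\Sigma(K,P)>C_{\rm lin}(K,P)$.

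*Proof.* Both forms are continuous, so we may take $f$ and $\phi$ to be polynomials. Since $\Pi<0$, we have $\phi\ne0$.

For a Laurent polynomial $a$, put
$$J_a=\int\Bigl(|\phi|^2T-2\,\mathrm{Re}(\phi\bar aG)+|a|^2S-2\,\mathrm{Re}(af)\Bigr)
=J+\int S\,\Bigl|a-\frac{\bar f+\phi G}{S}\Bigr|^2 .$$
Laurent polynomials are dense in $L^2$, so we can fix $a$ with $J_a<0$. Choose $L_0$ so that $(aV)_t$ involves only times within $L_0$ of $t$.

Let $B_{j,t}=(\phi X^\circ)_t-(aY_j^\circ)_t$. By Lemma 1(b), there is $t_0>L_0$ such that, for all $t\ge t_0$ and all $j$,
$$\mathbb E|B_{j,t}|^2-2\,\mathrm{Re}\int af\le J_a/2,\qquad \mathbb E|(\phi X^\circ)_t|^2>0. \tag{8}$$
We will choose $\varepsilon>0$ small, then $L$ large, and finally let $n\to\infty$.

**The code.** There are $L+L_0$ rounds, each of $n$ complex channel uses. All signals are now vectors in $\mathbb C^n$. Message $j$ selects $Z_{j,0}$ from its own random $CN(0,I_n)$ codebook. Define $X^\circ$ and $Y^\circ_j$ coordinatewise by (4).

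For $t_0\le t\le L$, the transmitter quantizes $\Theta_t=\varepsilon(\phi X^\circ)_t$ to $U_t$ as in Lemma 3. For other $t$, set $U_t=\Theta_t=N_t=0$. In round $t$ it sends
$$X_t=X_t^\circ+\varepsilon(fU)_t .$$
This is causal, because $X_t^\circ$ and $\Theta_t$ depend only on the message words and on noises from earlier rounds. Receiver $j$ observes $Y_{j,t}=Y^\circ_{j,t}+\varepsilon(fU)_t$.

Let $\mathcal F$ be generated by all the $Z_{j,t}$. By (4), every $\Theta_t$ is $\mathcal F$-measurable, so Lemma 3 applies. This is the step that needs the Youla form.

Replacing each $U_t$ by $N_t+\Theta_t$ changes any fixed linear combination of signals by $o_P(\sqrt n)$. After this replacement the $n$ coordinates are i.i.d. Thus normalized squared norms converge in probability to the second moments of one coordinate, which we now compute.

**Power.** After the replacement,
$$X_t=X_t^\circ+\varepsilon(f\Theta)_t+\varepsilon(fN)_t.$$
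Only a bounded number of rounds are affected by the ends of the window $[t_0,L]$, and all second moments are bounded. By Lemma 1(b), as $L\to\infty$ the average power tends to
$$P_\varepsilon=\int|1+\varepsilon^2f\phi|^2T+\varepsilon^2\int|f|^2=P+\varepsilon^2\Pi+O(\varepsilon^4).$$

**Decoding the added signal.** For $t_0\le t\le L$, receiver $j$ estimates $U_t$ by $\varepsilon(aY_j)_t$. This uses only rounds $1,\dots,L+L_0$. After the replacement, the estimation error is
$$\bigl[N_t-\varepsilon^2(afN)_t\bigr]+\bigl[\varepsilon B_{j,t}-\varepsilon^2(af\Theta)_t\bigr].$$
The two brackets are independent, and $\Theta$ is of order $\varepsilon$. By (8), the error variance is
$$1+\varepsilon^2\Bigl(\mathbb E|B_{j,t}|^2-2\,\mathrm{Re}\int af\Bigr)+O(\varepsilon^4)\le1+\tfrac12\varepsilon^2J_a+O(\varepsilon^4).$$
The remainder is uniform in $j$, $t$ and $L$, since the filters are fixed and finite.

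Fix $\varepsilon$ so small that this bound is below 1 and $P_\varepsilon<P$. By Lemma 3(b), with probability tending to one, every receiver identifies every $U_t$ without labels.

**Decoding the messages.** Receiver $j$ subtracts $\varepsilon(fU)_t$ and obtains $Y^\circ_{j,t}$. By Lemmas 1(a) and 2, it can decode $n\,(2L\log(1/b)-O(1))$ nats. The code takes $2n(L+L_0)$ real channel uses.

Fix $P'\in(P_\varepsilon,P)$. Letting $L\to\infty$ and using (2), we obtain
$$C_\Sigma(K,P')\ge C_{\rm lin}(K,P).$$

Finally, choose $P^*$ with $\frac12\log(1+P^*)>C_{\rm lin}(K,P)$. Use a single-user code of power $P^*$ for a small positive fraction of the time, and the code above for the rest. The average power stays below $P$, and the sum rate exceeds $C_{\rm lin}(K,P)$. ∎

## 5. The criterion always holds

Theorem 1 follows from Proposition 4 and the next statement.

**Proposition 5.** For every $K\ge2$ and $P>0$, there are $f,\phi\in H^2$ with $\Pi(f,\phi)<0$ and $J(f,\phi)<0$.

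*Proof.* Suppose there are none.

**Step 1: a Lagrange multiplier.** Dines' theorem [16] says that the joint range of two real quadratic forms on a real vector space is a convex cone. It holds in any dimension, because convexity can be checked on two-dimensional subspaces.

By assumption, the range of $(\Pi,J)$ misses the open negative quadrant. Separating these two convex sets gives $\lambda_0,\lambda\ge0$, not both zero, with $\lambda_0\Pi+\lambda J\ge0$ everywhere. Since $J(1,0)<0$, we have $\lambda_0>0$. Normalize so that $\lambda_0=1$.

Because $q$ is strictly causal, $\int f\phi q=0$. So $\Pi=\int(|f|^2+2\,\mathrm{Re}(f\phi G))$. Using (5), for all $f,\phi\in H^2$,
$$0\le\Pi+\lambda J=\int\Bigl(1-\frac\lambda S\Bigr)\Bigl(|f|^2+2\,\mathrm{Re}(f\phi G)\Bigr)+\lambda W\int\frac pS|\phi|^2. \tag{9}$$
Take $\phi=0$ and let $|f|^2$ run through the Fejér kernels centred at $\zeta=-1$. This gives
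$$0\le\lambda\le S(-1)=\min S<S(1). \tag{10}$$

**Step 2: spectral factors.** Both $S/p$ and $(S-\lambda)/p$ are nonnegative and affine in $\mathrm{Re}\,\zeta$. The first is strictly positive, and the second is positive at $\zeta=1$. Hence
$$\frac Sp=\sigma|1-\gamma\zeta|^2,\qquad 
\frac{S-\lambda}{p}=D+(1+A-\lambda)\frac{|1-\beta\zeta|^2}{1-\beta^2}=\alpha|1-\rho\zeta|^2, \tag{11}$$
with $\sigma,\alpha>0$, $\gamma\in(-1,1)$ and $\rho\in[-1,1)$. Put
$$d=\frac{\beta-\gamma}{1-\beta\gamma},\qquad\tau=\frac{\beta-\rho}{1-\beta\rho}.$$
Evaluating (11) at $\zeta=\pm1$ gives
$$\Bigl(\frac{1-d}{1+d}\Bigr)^2=\frac{S(-1)}{S(1)},\qquad\Bigl(\frac{1-\tau}{1+\tau}\Bigr)^2=\frac{S(-1)-\lambda}{S(1)-\lambda}. \tag{12}$$
By (10), $0<d\le\tau\le1$ and $d<1$. It follows that $\rho\le\gamma<\beta$.

Now read the last equality in (11) as an identity of Laurent polynomials, with $\bar\zeta=1/\zeta$. Setting $\zeta=\beta$ gives
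$$D\beta=\alpha(1-\beta\rho)(\beta-\rho)=\alpha\tau(1-\beta\rho)^2. \tag{13}$$

**Step 3: test filters.** Let $\psi=\sqrt{1-\beta^2}/(1-\beta\zeta)$, which has unit norm. In (9) take
$$\phi=(1-\gamma\zeta)\psi,\qquad\text{and write}\quad F=\frac{1-\rho\zeta}{1-\gamma\zeta}\,f .$$
By (6) and (11), multiplying (9) by $\sigma$ gives
$$\alpha\|F\|^2+2\alpha\,\mathrm{Re}\,\Lambda(F)+\lambda W\ge0,$$
where
$$\Lambda(F)=\frac{\sqrt{1-\beta^2}}{2\pi i}\oint\frac{F(\zeta)(1-\gamma\zeta)\,h(\zeta)}{(\zeta-\gamma)(\zeta-\beta)}\,d\zeta,\qquad h(\zeta)=\frac{\zeta-\rho}{1-\beta\zeta}\,G_0(\zeta).$$
The function $1-\rho\zeta$ is outer, even when $\rho=-1$. So these $F$ are dense in $H^2$. Minimizing over $F$ yields
$$\alpha\|\Lambda\|^2\le\lambda W. \tag{14}$$

To bound $\|\Lambda\|$ from below, use the orthonormal pair
$$F_1=\frac{\sqrt{1-\gamma^2}}{1-\gamma\zeta},\qquad F_2=\frac{\zeta-\gamma}{1-\gamma\zeta}\,\psi .$$
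They are orthogonal because $F_1$ is a multiple of the reproducing kernel at $\gamma$ and $F_2(\gamma)=0$.

Since $G_0(\beta)=P$, the residue theorem gives
$$\Lambda(F_2)=h(\beta)=\frac{P(1-\beta\rho)}{1-\beta^2}\,\tau .$$
Since $G_0(\gamma)\le P$ and $\rho\le\gamma<\beta$, it also gives
$$\begin{aligned}
\Lambda(F_1)&=\sqrt{(1-\beta^2)(1-\gamma^2)}\;\frac{h(\beta)-h(\gamma)}{\beta-\gamma}\\
&\ge\sqrt{(1-\beta^2)(1-\gamma^2)}\;\frac P{\beta-\gamma}\Bigl(\frac{\beta-\rho}{1-\beta^2}-\frac{\gamma-\rho}{1-\beta\gamma}\Bigr)\\
&=\frac{P(1-\beta\rho)}{1-\beta^2}\sqrt{1-d^2}.
\end{aligned}$$
The last step uses $1-d^2=(1-\beta^2)(1-\gamma^2)/(1-\beta\gamma)^2$.

Bessel's inequality, together with (10), (13) and (14), now yields
$$\frac{D\beta P^2}{(1-\beta^2)^2}\,\Gamma\le S(-1)\,W,\qquad\text{where }\Gamma=\tau+\frac{1-d^2}{\tau}. \tag{15}$$

**Step 4: contradiction.** Put
$$\kappa=\frac1K\le\frac12,\qquad\delta=\frac{D\beta}{1-\beta^2}=\frac{m-1}{K\beta}.$$
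By the arithmetic–geometric mean inequality, $m-1=\sum_{i=1}^{K-1}b^{2i}\ge(K-1)\beta$. Thus $\delta\ge1-\kappa$, and therefore
$$P=\frac{1-\beta^2}{\beta^2}(\kappa+\delta\beta),$$
$$W=\frac{1-\beta^2}{\beta^2}\bigl(\delta\beta+\kappa(1-\kappa)\bigr)\le\frac{1-\beta^2}{\beta^2}\,\delta(\beta+\kappa),$$
$$\beta^2S(-1)=\kappa+(1-\kappa)\beta^2+\delta\beta(1-\beta)^2\le\kappa+\delta\beta(1-\beta+\beta^2)\le\kappa+\delta\beta .$$
Substituting these into (15) gives
$$\Gamma\le\frac{\kappa+\beta}{\kappa+\delta\beta}. \tag{16}$$

*Case $\delta\ge1$.* The right side of (16) is at most 1. If $\tau<1$, then $d\le\tau$ gives $\Gamma\ge1/\tau>1$. If $\tau=1$, then $\Gamma=2-d^2>1$. Either way (16) fails.

*Case $\delta<1$.* We have $\kappa+\delta\beta\ge\kappa+(1-\kappa)\beta\ge\beta$ and $1-\delta\le\kappa$. So the right side of (16) is at most $1+\kappa\le3/2$.

On the other hand, $S(1)-S(-1)=4\delta<4$ and $S(-1)>1$. By (12), $((1+d)/(1-d))^2<5$, so $d<1/2$. Hence
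$$\Gamma\ge2\sqrt{1-d^2}>\sqrt3>3/2,$$
and (16) fails again. ∎

This completes the proof of Theorem 1.

*Remark.* If $S$ were constant, then $\Pi+SJ=W\int p|\phi|^2\ge0$, and the criterion could not hold. This is what happens for $K=1$. The improvement is possible because, for $K\ge2$, the outputs of the best linear code are not white.

## 6. Proof of Theorem 2

We again quantize a linear combination of a message word and past noises, but now send labels explicitly. This architecture follows Shayevitz and Wigger [10]. Adding labels together is the network coding idea used for erasure broadcast channels [17]. The gain comes from choosing a combination that the *unintended* receivers can predict better than the intended one.

Fix $s\ge P$ and real numbers $x,y$.

**Phase 1.** For each $j$ in turn, send the message word $V_j\sim CN(0,sI_n)$. Receiver $l$ observes $V_j+Z_{lj}$. The transmitter learns the noises and, using Lemma 3, quantizes
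$$\Theta_j=2\Bigl(V_j-xZ_{jj}+y\sum_{l\ne j}Z_{lj}\Bigr)$$
to a word $U_j$. By Lemma 3(a), we may compute limiting squared errors as though $U_j=N_j+\Theta_j$.

Put $u=s/(1+s)$. The minimum mean-square error per coordinate for estimating $U_j$ is
$$v_1=1+4\bigl[(1+x)^2u+(K-1)y^2\bigr]\quad\text{at receiver }j,$$
$$v_0=1+4\bigl[(1-y)^2u+x^2+(K-2)y^2\bigr]\quad\text{at every other receiver.}$$
Our parameters will satisfy $v_1>v_0$.

**Phase 2.** Give each quantizer word two independent labels, of rates $\log v_0+\eta$ and $\log(v_1/v_0)$, where $\eta>0$ is small. Broadcast the first labels of all the $U_j$, together with the modular sum of their second labels. For this use an ordinary Gaussian channel code of power just below $P$, which every receiver decodes.

The number of nats broadcast is $nK(\ell+\eta)+O(1)$, where
$$\ell=\log v_0+\frac1K\log\frac{v_1}{v_0}.$$

By Lemma 3(b), receiver $j$ identifies each $U_l$, $l\ne j$, from its first label. It subtracts their second labels from the sum. It now has both labels of $U_j$, of total rate $\log v_1+\eta$, so it identifies $U_j$ as well.

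**Rate.** From $V_j+Z_{jj}$ and $U_j$, receiver $j$ obtains, up to $o_P(\sqrt n)$, the second observation
$$2(1+x)V_j+2y\sum_{l\ne j}Z_{lj}+N_j .$$
The noise here is independent of $Z_{jj}$. Applying Lemma 2 to the best linear estimate from the two observations, the receiver can decode at any rate per coordinate below
$$I=\log\Bigl(1+s+\frac{4s(1+x)^2}{1+4(K-1)y^2}\Bigr).$$

Pad Phase 1 with idle uses until its length is just over $nKs/P$. Its average power is then below $P$. Letting all slack tend to zero, and using $\log(1+P)\le P$, we obtain
$$C_\Sigma(K,P)\ge\frac12\cdot\frac{I}{s/P+\ell/\log(1+P)}\ge\frac I{s+\ell}\cdot\frac12\log(1+P).$$

Now choose the parameters as follows.

| $K$ | $s$ | $x$ | $y$ | $v_1$ | $v_0$ | $I$ | $s+\ell$ |
|---|---|---|---|---|---|---|---|
| $2$ | $1/7$ | $1/8$ | $1/16$ | $211/128$ | $769/512$ | $\log\frac{844}{455}>0.6178$ | $<0.5962$ |
| $\ge60$ | $1/4$ | $1/5$ | $0$ | $269/125$ | $49/25$ | $\log\frac{269}{100}>0.9895$ | $<0.9246$ |

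The ratio $I/(s+\ell)$ exceeds $1.036$ in the first row and $1.07$ in the second. The first bound extends to every $K\ge2$ by serving only two receivers. ∎

## 7. Scope

Theorem 1 settles whether linear feedback achieves the sum capacity, for equal independent noises, every $K\ge2$ and every $P>0$. It does not determine $C_\Sigma$ or quantify the gap. Theorem 2 gives an explicit gap at low power, and I do not claim that its constants are optimal.
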